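\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mH}{\mathcal H}
\newcommand{\hdim}{\dim_H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the predictable embedding theorem]
{A short proof of the predictable embedding theorem for time-delay coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

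\begin{abstract}
Bara\'nski, Gutman and \'Spiewak proved that for an injective Lipschitz system
whose sets of points of low period are small, $k$ delayed values of a prevalent
observable almost surely determine the state and predict the next measurement,
once $k$ exceeds the Hausdorff dimension of the underlying measure. We give a
short, self-contained proof, with the same hypotheses and the same polynomial
probe set. We solve the equation for a self-intersection with respect to the
perturbation parameters, which shows that the exceptional parameters lie, slice
by slice, in locally Lipschitz images of null sets. The proof uses no
transversality estimates, singular values or disintegration of measures.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{General background}
Suppose that a dynamical system $T\colon X\to X$ can be watched only through an
\emph{observable} $h\colon X\to\R$. The information gathered in $k$ consecutive
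steps is recorded by the $k$-\emph{delay coordinate map}
\[
\phi_{h,k}\colon X\to\R^k,\qquad
\phi_{h,k}(x)=\big(h(x),h(Tx),\ldots,h(T^{k-1}x)\big).
\]
The theorems of Takens \cite{T81} and of Sauer, Yorke and Casdagli \cite{SYC91}
give conditions under which this map is injective for a typical $h$. Both
require $k$ to exceed twice the dimension of $X$.

Schroer, Sauer, Ott and Yorke \cite{SSOY98} proposed that the factor of two can
be dropped if the state is random and events of probability zero are ignored.
This was made rigorous by Bara\'nski, Gutman and \'Spiewak. They established
almost sure injectivity in \cite{BGS20}, and used it in \cite{BGS22} to prove the
\emph{predictable embedding theorem}. Later work treats non-injective maps
\cite{BGS24} and the regularity of the inverse of $\phi_{h,k}$ \cite{S25}. The
purpose of this note is to give a simpler proof of the predictable embedding
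theorem, including the part that \cite{BGS22} imports from \cite{BGS20}.

\subsection{Schroer--Sauer--Ott--Yorke predictability conjecture}
Throughout, $X\subset\R^N$ is compact and $\mu$ is a Borel probability measure
on $X$. We write $B(z,\eps)$ for an open Euclidean ball and
$\nu_{h,k}=(\phi_{h,k})_*\mu$ for the distribution of the delay vector.

\begin{defn}[\cite{SSOY98, BGS22}]\label{def:predict}
Let $T$ and $h$ be continuous and put $\phi=\phi_{h,k}$. For
$z\in\supp\nu_{h,k}$ and $\eps>0$, let $\mu_{z,\eps}$ be the restriction of
$\mu$ to $\phi^{-1}(B(z,\eps))$, normalized to have mass one, and let
\[
\chi_\eps(z)=\int\phi\circ T\,d\mu_{z,\eps},\qquad
\sigma_\eps(z)=\Big(\int\|\phi\circ T-\chi_\eps(z)\|^2\,d\mu_{z,\eps}\Big)^{1/2}.
\]
We call $z$ \emph{predictable} if $\sigma_\eps(z)\to0$ as $\eps\to0$.
\end{defn}

The conjecture \cite[Conjecture~1]{SSOY98} concerns a natural measure $\mu$ of a
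diffeomorphism. It asserts that, for generic $h$, almost every delay vector is
predictable when $k$ is larger than the information dimension of $\mu$. It is
shown in \cite{BGS22} that this can fail, but that it holds for ergodic
measures, and also for generic diffeomorphisms if the Hausdorff dimension is
used instead. Both positive results are corollaries of the theorem below.

\subsection{Main result}
Let $\Per_p(T)=\{x\in X:T^px=x\}$. The dimension of a measure and the notion of
prevalence are recalled in Section~\ref{sec:prelim}.

\begin{thm}[{\bf Predictable embedding theorem}, {\cite[Theorem~1.7]{BGS22}}]
\label{thm:main}
Suppose that $T\colon X\to X$ is Lipschitz and injective, and that $k\in\N$
satisfies
\[
\hdim\mu<k\qquad\text{and}\qquad
\hdim\big(\mu|_{\Per_p(T)}\big)<p\quad\text{for }1\le p<k.
\]
Then a prevalent Lipschitz observable $h\colon X\to\R$ has the following two
properties: $\phi_{h,k}$ is one-to-one on some Borel set of full $\mu$-measure,
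and $\nu_{h,k}$-almost all points are predictable.
\end{thm}

We prove it as Theorem~\ref{thm:ext}, which also contains all the assertions of
the extended version \cite[Theorem~3.1]{BGS22}.

Let us compare the proof with the earlier ones. In each of them one perturbs $h$
by a polynomial with coefficient vector $\alpha$ and fixes a point $x$. The
equality of the delay vectors of $x$ and $y$ then takes the form
$D(y)\alpha+w(y)=0$. The main task is to show that for almost every $\alpha$
this equation has no solution $y\neq x$ in a suitable set of full measure.

In \cite{BGS20}, and in the streamlined account for diffeomorphisms in
\cite[Section~4.1]{S25}, this is done quantitatively. One bounds the parameters,
divides the points $y$ according to the size of a singular value of $D(y)$, and
covers each piece by small balls. The measure of the parameters which nearly
solve the equation at the centre of a ball is estimated by
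\cite[Lemma~4.2]{SYC91}, and the estimates are summed. Here we just solve the
equation. If $D(y)$ has $p$ independent rows, then $p$ coordinates of $\alpha$
are locally Lipschitz functions of $y$ once the others are fixed. When $y$ runs
over an $\mH^p$-null set, they therefore run over a Lebesgue null set
(Lemma~\ref{lem:solve}).

To pass from injectivity to predictability, \cite{BGS22} uses the existence and
uniqueness parts of a topological disintegration theorem \cite{Sim12}, together
with the Lusin--Souslin theorem. We only apply the density theorem to the images
of countably many balls.

Several ingredients are taken from earlier work. Polynomial perturbation and
interpolation come from \cite{SYC91}. Fixing $x$ and applying Fubini's theorem,
the use of $\sigma$-compact sets for measurability, and the separate treatment
of the orbit of $x$ come from \cite{BGS20} (see also \cite{S25}). That
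differentiation of $\nu_{h,k}$ can replace disintegration appears in
\cite{BGS24}, where it is applied to the prediction map. Finally,
Lemma~\ref{lem:solve} is a Lipschitz analogue of the classical step in the proof
of Whitney's embedding theorem, where the bad directions of projection are seen
to lie in a smooth image of a manifold of too small a dimension
\cite[Chapter~1, \S8]{GP74}. The contribution of this note is to put that
argument in place of the quantitative one.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the terminology and states the textbook facts
that we need. The proof occupies Section~\ref{sec:proof}. It relies on no result
from the literature on delay embeddings.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hausdorff measure and dimension}
We denote by $\mH^s$ the $s$-dimensional Hausdorff measure. Thus $\mH^s(Y)=0$
means that $Y$ has countable covers $\{U_i\}$ with $\sum_i|U_i|^s$ arbitrarily
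small, where $|\cdot|$ is the diameter. For a finite Borel measure $\lambda$ in
$\R^N$, the number $\hdim\lambda$ is the infimum of the Hausdorff dimensions of
Borel sets of full $\lambda$-measure. We write $\lambda\perp\mH^s$ if some Borel
set of full $\lambda$-measure is $\mH^s$-null. Clearly $\hdim\lambda<s$ implies
$\lambda\perp\mH^s$. By inner regularity, every Borel set of full measure
contains a $\sigma$-compact set of full measure.

\begin{lem}\label{lem:null}
If $Y\subset\R^N$, $\mH^p(Y)=0$ and $f\colon Y\to\R^p$ is locally Lipschitz,
then $f(Y)$ has Lebesgue measure zero.
\end{lem}

\begin{proof}
After splitting $Y$ into countably many pieces, we may assume that $f$ is
$L$-Lipschitz. If $\{U_i\}$ covers $Y$, then $f(Y)$ is covered by cubes of total
volume at most $L^p\sum_i|U_i|^p$.
\end{proof}

\subsection{Prevalence}
Let $\Lip(X)$ be the space of real Lipschitz functions on $X$ with the norm
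$\|h\|_\infty+\Lip(h)$. Given $h_1,\ldots,h_m\in\Lip(X)$, write
\[
h_\alpha=h+\sum_{j=1}^m\alpha_jh_j
\qquad\text{for } h\in\Lip(X),\ \alpha\in\R^m.
\]
A Borel set $S\subset\Lip(X)$ is \emph{prevalent with the probe set}
$\{h_1,\ldots,h_m\}$ if, for each $h\in\Lip(X)$, we have $h_\alpha\in S$ for
Lebesgue almost every $\alpha$. Such a set is prevalent in the sense of
\cite{HSY92}: every translate of its complement is null for the distribution of
$\sum_j\alpha_jh_j$, with $\alpha$ uniform in $[0,1]^m$.

\subsection{Density theorem}

\begin{thm}[{\cite[Corollary~2.14]{Mat95}}]\label{thm:density}
If $\nu$ is a finite Borel measure in $\R^k$ and $A\subset\R^k$ is a Borel set,
then
\[
\lim_{\eps\to0}\frac{\nu(A\cap B(z,\eps))}{\nu(B(z,\eps))}=1
\qquad\text{for $\nu$-almost every }z\in A.
\]
\end{thm}

The reference uses closed balls. The version above follows, since an open ball
is an increasing union of concentric closed ones.

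\section{Proof of the predictable embedding theorem}\label{sec:proof}

Fix $k\in\N$ and a basis $h_1,\ldots,h_m$ of the real polynomials on $\R^N$ of
degree at most $2k-1$. We abbreviate $\phi_{h,k}$ to $\phi_h$.
Theorem~\ref{thm:main} is a special case of the following statement.

\begin{thm}[{\bf Predictable embedding theorem -- extended version}]
\label{thm:ext}
Suppose that $T\colon X\to X$ is Lipschitz and injective, that $\mu\perp\mH^k$,
and that $\mu|_{\Per_p(T)}\perp\mH^p$ for $1\le p<k$. Then there is a Borel set
$S\subset\Lip(X)$, prevalent with the probe set $\{h_1,\ldots,h_m\}$, such that
each $h\in S$ admits a Borel set $X_h\subset X$ of full $\mu$-measure with the
following properties.
\begin{enumerate}[$(a)$]
\item The map $\phi_h$ is injective on $X_h$.
\item If $x\in X_h$, then $\phi_h(x)\in\supp\nu_{h,k}$ and
$\mu_{\phi_h(x),\eps}\to\delta_x$ in the weak-$^*$ topology as $\eps\to0$.
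\item All points of $\phi_h(X_h)$, and hence $\nu_{h,k}$-almost all points of
$\R^k$, are predictable.
\end{enumerate}
For $T$-invariant $\mu$ one can also require $T(X_h)=X_h$.
\end{thm}

We begin with a lemma which involves no dynamics.

\begin{lem}\label{lem:solve}
Let $1\le p<m$, let $Y\subset\R^N$ be $\sigma$-compact with $\mH^p(Y)=0$, and
let $D\colon Y\to\R^{p\times m}$ and $w\colon Y\to\R^p$ be Lipschitz. Then for
almost every $\alpha\in\R^m$, the equation
\[
D(y)\alpha+w(y)=0
\]
has no solution $y\in Y$ with $\rank D(y)=p$.
\end{lem}

\begin{proof}
A matrix of rank $p$ has $p$ independent columns, and there are finitely many
ways to choose them. So it is enough to treat one choice, say the first $p$
columns. Write $D=(P\ \,Q)$ with $P$ square, and
$\alpha=(t,s)\in\R^p\times\R^{m-p}$. The set $Y'=\{y\in Y:\det P(y)\ne0\}$ is
$\sigma$-compact. Let $Z$ be the set of $\alpha$ for which the equation has a
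solution in $Y'$. It is the projection of a closed subset of $Y'\times\R^m$, so
it is $\sigma$-compact, and hence measurable.

For $y\in Y'$ the equation reads
\[
t=-P(y)^{-1}\big(Q(y)s+w(y)\big).
\]
For fixed $s$, the right-hand side is a locally Lipschitz function of $y\in Y'$,
because matrix inversion is smooth. By Lemma~\ref{lem:null}, every section
$\{t:(t,s)\in Z\}$ is Lebesgue null. By Fubini's theorem, so is $Z$.
\end{proof}

Next we apply the lemma to the self-intersections at one given point.

\begin{prop}\label{prop:point}
Let $T\colon X\to X$ be Lipschitz and injective, and let $K\subset X$ be a
$\sigma$-compact set with
\begin{equation}\label{eq:K}
\mH^k(K)=0\qquad\text{and}\qquad
\mH^p(K\cap\Per_p(T))=0\quad\text{for }1\le p<k.
\end{equation}
Fix $h\in\Lip(X)$ and $x\in X$. Then for almost every $\alpha\in\R^m$, no point
$y\in K\setminus\{x\}$ satisfies $\phi_{h_\alpha}(y)=\phi_{h_\alpha}(x)$.
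\end{prop}

\begin{proof}
For $1\le p\le k$, the first $p$ coordinates of
$\phi_{h_\alpha}(y)-\phi_{h_\alpha}(x)$ form the vector
$D_p(y)\alpha+w_p(y)$, where
\[
D_p(y)=\big(h_j(T^iy)-h_j(T^ix)\big)_{0\le i<p,\ 1\le j\le m},\qquad
w_p(y)=\big(h(T^iy)-h(T^ix)\big)_{0\le i<p}
\]
are Lipschitz in $y\in X$. We have $\rank D_p(y)=p$ whenever
\begin{equation}\label{eq:sep}
y,\ldots,T^{p-1}y\ \text{ are distinct and lie outside }\
\{x,\ldots,T^{p-1}x\}.
\end{equation}
Indeed, let $u=T^iy$ with $0\le i<p$, and let $v$ run over the other points
listed in \eqref{eq:sep}, of which there are at most $2k-1$. The polynomial
\begin{equation}\label{eq:interp}
\xi\mapsto\prod_v\langle\xi-v,\,u-v\rangle
\end{equation}
has degree at most $2k-1$, and vanishes at every $v$ but not at $u$. So $D_p(y)$
sends its coefficient vector to a non-zero multiple of the $i$-th coordinate
vector.

As $T$ is injective, the set
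$F=\{y\in X:T^iy=T^jx\text{ for some }0\le i,j<k\}$ is finite. Hence
Lemma~\ref{lem:solve} applies, with $D_p$ and $w_p$, to each of the pairs
\[
(Y,p)=(F,1),\qquad (K\cap\Per_p(T),p)\ \text{ for }1\le p<k,\qquad (K,k).
\]
It remains to check that every $y\in K\setminus\{x\}$ satisfies $y\in Y$ and
\eqref{eq:sep} for one of these pairs. If $y\in F$, take $(F,1)$, for which
\eqref{eq:sep} says only that $y\neq x$. If $y\notin F$, the second half of
\eqref{eq:sep} holds for all $p\le k$. Let $p$ be the least period of $y$ if $y$
has a period smaller than $k$, and let $p=k$ otherwise. Then the first half
holds too, since $T^iy=T^jy$ with $0\le i<j<p$ would give $T^{j-i}y=y$ by
injectivity.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:ext}}]
By assumption, there is an $\mH^k$-null Borel set of full $\mu$-measure.
Removing from it a $\mu$-null Borel subset of each $\Per_p(T)$, $1\le p<k$, we
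make it satisfy \eqref{eq:K}. Let $K$ be a $\sigma$-compact subset of the
resulting set with $\mu(K)=1$, and write $K$ as an increasing union of compact
sets $K_n$.

\smallskip
\noindent\emph{Step 1: the prevalent set.}
Define
\[
E(h)=\{x\in X:\phi_h(y)=\phi_h(x)\text{ for some }y\in K\setminus\{x\}\},
\qquad S=\{h:\mu(E(h))=0\}.
\]
We have $E(h)=\bigcup_nE_n(h)$, where $E_n(h)$ is defined by requiring in
addition that $y\in K_n$ and $\|y-x\|\ge1/n$. Since $K_n$ is compact, the set
$\{(h,x):x\in E_n(h)\}$ is closed in $\Lip(X)\times X$.

Consequently, for fixed $h$, the set $\{(\alpha,x):x\in E(h_\alpha)\}$ is Borel
in $\R^m\times X$. Its section over each $x$ is Lebesgue null by
Proposition~\ref{prop:point}. Fubini's theorem gives $h_\alpha\in S$ for almost
every $\alpha$.

To see that $S$ is Borel, note that if $g_l\to h$ in $\Lip(X)$, then
$\limsup_lE_n(g_l)\subset E_n(h)$ by the same closedness. By Fatou's lemma,
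$h\mapsto\mu(E_n(h))$ is upper semicontinuous. So $S$, the common zero set of
these non-negative functions, is a $G_\delta$ set.

\smallskip
\noindent\emph{Step 2: assertions $(a)$ and $(b)$.}
Fix $h\in S$ and write $\phi=\phi_h$, $\nu=\nu_{h,k}$. The Borel set
$G=K\setminus E(h)$ has full measure, and
\begin{equation}\label{eq:inj}
x\in G,\quad y\in K,\quad\phi(x)=\phi(y)\qquad\Longrightarrow\qquad x=y.
\end{equation}
Let $C\subset\R^N$ be a closed ball with rational centre and radius. The set
$A=\phi(K\cap C)$ is $\sigma$-compact, and \eqref{eq:inj} shows that
$G\cap C=G\cap\phi^{-1}(A)$. Therefore
\[
\mu_{z,\eps}(X\cap C)=\frac{\nu(A\cap B(z,\eps))}{\nu(B(z,\eps))}
\qquad\text{for }z\in\supp\nu,\ \eps>0.
\]
By Theorem~\ref{thm:density}, this tends to $1$ as $\eps\to0$ for $\nu$-almost
every $z\in A$, and hence for $z=\phi(x)$ with $\mu$-almost every
$x\in X\cap C$. There are countably many such balls. So there is a Borel set
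$X_h\subset G\cap\phi^{-1}(\supp\nu)$ of full measure such that, for $x\in X_h$,
\[
\mu_{\phi(x),\eps}(X\cap C)\to1
\qquad\text{for every rational ball }C\ni x.
\]
These balls can be taken arbitrarily small, so $\mu_{\phi(x),\eps}\to\delta_x$.
This proves $(b)$, and $(a)$ follows from \eqref{eq:inj}.

\smallskip
\noindent\emph{Step 3: assertion $(c)$.}
The mean minimizes the mean square deviation. Hence, for $x\in X_h$, assertion
$(b)$ and the continuity of $\phi\circ T$ give
\[
\sigma_\eps(\phi(x))^2\le
\int\|\phi(Ty)-\phi(Tx)\|^2\,d\mu_{\phi(x),\eps}(y)\to0
\qquad\text{as }\eps\to0.
\]
The set $\phi(X_h)$ contains a Borel set of full $\nu$-measure, namely the image
of any $\sigma$-compact subset of $X_h$ of full $\mu$-measure. This proves
$(c)$.

\smallskip
Finally, let $\mu$ be $T$-invariant, and put $X_h'=\bigcap_{n\in\Z}T^n(X_h)$,
where negative powers denote preimages. For $n\ge0$ the map $T^n$ is a
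homeomorphism of $X$ onto a compact set, so $T^n(X_h)$ is Borel, and
$\mu(T^n(X_h))=\mu(T^{-n}(T^n(X_h)))=1$. The preimages have full measure as
well, so $\mu(X_h')=1$. Injectivity of $T$ gives $T(X_h')=X_h'\cap T(X)=X_h'$.
Since $X_h'\subset X_h$, assertions $(a)$--$(c)$ hold for $X_h'$.
\end{proof}

\begin{rem}[{\bf H\"older observables}]
Let $\beta\in(0,1]$. The proof of Lemma~\ref{lem:null} shows equally that
locally $\beta$-H\"older maps into $\R^p$ send $\mH^{\beta p}$-null sets to
Lebesgue null sets. With this one change, the argument proves
Theorem~\ref{thm:ext} in the space of $\beta$-H\"older observables, under the
hypotheses $\mu\perp\mH^{\beta k}$ and $\mu|_{\Per_p(T)}\perp\mH^{\beta p}$ for
$1\le p<k$. This recovers the variant noted at the end of
\cite[Section~3]{BGS22}.
\end{rem}

\begin{rem}[{\bf Non-injective maps}]
It is proved in \cite{BGS24} that prevalent almost sure predictability holds for
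every Lipschitz map $T$ when $k>\hdim\mu$, with no condition on periodic points.
This also follows from Lemma~\ref{lem:solve}, by a recurrence argument familiar
from the observability theory of linear systems.

Take a $\sigma$-compact set $K$ of full measure with $\mH^k(K)=0$, and fix $h$
and $x$. By the lemma, for almost every $\alpha$, each $y\in K$ with
$\phi_{h_\alpha}(y)=\phi_{h_\alpha}(x)$ has $\rank D_k(y)<k$. For such $y$, put
$\ell_i=\delta_{T^iy}-\delta_{T^ix}$. Some non-trivial combination
$\sum_{i\le j}c_i\ell_i$, with $j<k$ and $c_j\ne0$, annihilates all polynomials
of degree at most $2k-1$. It has at most $2k$ atoms, so testing it on the
polynomials \eqref{eq:interp} shows that it is zero. Pushing this relation
forward by $T^{k-j}$ expresses $\ell_k$ as a combination of
$\ell_0,\ldots,\ell_{k-1}$. These annihilate $h_\alpha$, so
$\phi_{h_\alpha}(Ty)=\phi_{h_\alpha}(Tx)$.

Now repeat Step~1 with $y\ne x$ replaced by $\phi_h(Ty)\ne\phi_h(Tx)$, and with
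$\|y-x\|$ replaced by $\|\phi_h(Ty)-\phi_h(Tx)\|$. In Step~2, let $C$ run over
the preimages under $\phi\circ T$ of the closed rational balls in $\R^k$. This
gives $(\phi\circ T)_*\mu_{\phi(x),\eps}\to\delta_{\phi(Tx)}$ for almost every
$x$, which is all that Step~3 uses.
\end{rem}

\end{document}
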